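\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\uhr}{\mathbin{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the bound on ultrapowers above a rank Berkeley cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adkisson and Ben Neria showed that if $\gamma$ lies above a rank Berkeley cardinal and $U$ is a well-founded ultrafilter on a well-ordered set, then ${}^\gamma\gamma$ maps onto $j_U(\gamma)$. Their argument depends on a theorem of Goldberg, which supplies an elementary embedding fixing $U$. We give a short proof from the definitions. The embedding is found by computing the order type of a single ultraproduct of ordinals, and the Ketonen order is not needed.
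\end{abstract}

\section{Introduction}

By Kunen's theorem \cite{Kunen}, large cardinal axioms that provide nontrivial elementary embeddings of arbitrarily high ranks $V_\eta$ into themselves contradict the axiom of choice. In ZF, these axioms have a rich structure theory. Goldberg \cite{G-meas,G-cont} developed much of it from a rank Berkeley cardinal, showing for instance that all sufficiently large regular cardinals then carry well-founded uniform ultrafilters.

How strong can such ultrafilters be? In ZFC, a strongly compact cardinal $\kappa$ has ultrafilters $U$ on ordinals for which $j_U(\kappa)$ is as large as one wishes. Adkisson and Ben Neria proved that nothing of the kind happens above a rank Berkeley cardinal. The following is the central theorem of their paper, and underlies their results on regular ultrafilters and on cardinal preservation in Prikry extensions.

\begin{theorem}[{\cite[Theorem 2]{AB}}]\label{THM:Main}
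(ZF) Let $\lambda$ be a rank Berkeley cardinal and $\gamma\geq\lambda$ an ordinal. If $U$ is a well-founded ultrafilter on a well-ordered set $X$, then ${}^\gamma\gamma$ maps onto $j_U(\gamma)=\otp({}^X\gamma/U)$.
\end{theorem}

The proof in \cite{AB} has two parts. The first is to obtain an embedding $j:V_\eta\to V_\eta$ such that $j(U)=U$ and $U$ concentrates on the fixed points of $j$. This is the harder part, and it is quoted from Goldberg \cite{G-cont} (see \cite[Theorem 17]{AB}). Goldberg's method for fixing an ultrafilter, as in \cite[Lemma 4.6]{G-meas}, goes through the Ketonen order \cite{Ketonen,G-even}. One sets up this order, proves that it is well-founded, and shows that $U$ lies weakly below $j(U)$. An embedding that fixes the Ketonen rank of $U$ must then fix $U$. The second part uses $j$ to count the functions $X\to\gamma$ modulo $U$ and modulo composition with injections, a relation close to Puritz's constellations \cite{Puritz}.

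In this note we prove Theorem \ref{THM:Main} without quoting either part. The simplification lies mainly in the first. Writing $\Theta(Y)$ for the least nonzero ordinal onto which $Y$ cannot be mapped, we define
\[
g(\alpha)=\Theta\Big(\prod_{\beta<\alpha}g(\beta)\Big).
\]
For $U$ on an ordinal $\delta$, it is enough that $j$ fix $\delta$ and the order type of $\prod_{\alpha<\delta}g(\alpha)/U$. Indeed, if $j$ moves $\alpha$, then $j(f)(\alpha)$ depends only on $f\uhr\alpha$, and so its possible values have order type less than $g(\alpha)$. If this happened for $j(U)$-almost all $\alpha$, the ultraproduct would embed into a proper initial segment of itself. No order on ultrafilters has to be defined or proved well-founded, and no ultrafilters other than $U$ and $j(U)$ appear.

The plan of fixing $U$ by fixing an ordinal attached to it is Goldberg's. Reading such an ordinal off the ultrapower is familiar from the Mitchell order \cite{Mitchell}, where $\alpha\mapsto o(\alpha)$ represents the rank of a normal measure. Our contribution is the choice of $g$ and the direct argument of Lemma \ref{LEM:Fix}. The second part, Lemma \ref{LEM:Generators}, is the argument of \cite[Theorem 15]{AB}, shortened by dispensing with the equivalence relation and its quotient.

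Section \ref{SEC:Prelim} fixes conventions, and Section \ref{SEC:UFs} contains the proof. Section \ref{SEC:Discussion}, which the proof does not use, relates $g$ to the Ketonen order.

\section{Preliminaries}\label{SEC:Prelim}

We work in ZF. The ordinal $\Theta(Y)$ defined above exists for every set $Y$. If a nonempty set $Y$ maps onto a well-ordered set $H$, then $\otp(H)<\Theta(Y)$, since $Y$ then maps onto every nonzero ordinal $\leq\otp(H)$.

Let $U$ be an ultrafilter on an ordinal $\delta$. For ordinal-valued functions on $\delta$, the relations $=_U$ and $<_U$ mean equality and strict inequality on a set in $U$. A set $P$ of such functions gives a linear order $P/U$, whose elements are the classes $[f]_U$ for $f\in P$. We call $U$ \emph{well-founded} if ${}^\delta\theta/U$ is a well-order for every ordinal $\theta$. In that case every $P/U$ is a well-order.

If $\eta$ is a limit ordinal, then $V_\eta$ is closed under products and power sets, and contains every function between two of its elements. It is therefore correct about ultrafilters, about the quotients $P/U$, and about the existence of a surjection or an isomorphism between two given sets. We use this whenever we apply elementarity. For an elementary $j:V_\eta\to V_\eta$, we write $\Fix(j)$ for the set of ordinals fixed by $j$, and $\cp(j)$ for the least ordinal moved, if there is one. Recall that an order-preserving map of a well-order into itself moves no point down.

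\begin{definition}[Schlutzenberg]
A cardinal $\lambda$ is \emph{rank Berkeley} if, whenever $\alpha<\lambda<\eta$, some elementary $j:V_\eta\to V_\eta$ satisfies $\alpha<\cp(j)<\lambda$.
\end{definition}

We use the large cardinal hypothesis only through the following standard coding fact (compare \cite[Remark 10]{AB}).

\begin{lemma}\label{LEM:Parameters}
Let $\lambda$ be rank Berkeley and let $p$ be a finite set of ordinals. There are a limit ordinal $\eta$ with $p\subseteq\eta$ and an elementary $j:V_\eta\to V_\eta$ with $\cp(j)<\lambda$ and $p\subseteq\Fix(j)$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\in p$ and $0\notin p$. List $p$ as $\alpha_1>\dots>\alpha_n$, and put $\tau=\omega^{\alpha_1}+\dots+\omega^{\alpha_n}$ and $\eta=\tau+\omega$. Each $\alpha_i$ is definable in $V_\eta$, as the $i$-th exponent in the Cantor normal form of the largest limit ordinal. So any elementary $j:V_\eta\to V_\eta$ with $\cp(j)<\lambda$ will do.
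\end{proof}

\section{Ultrafilters on Ordinals}\label{SEC:UFs}

We begin with the ordinal that our embedding has to fix.

\begin{definition}
By recursion on $\alpha$, let
\[
P_\alpha=\prod_{\beta<\alpha}g(\beta)\qquad\text{and}\qquad g(\alpha)=\Theta(P_\alpha).
\]
For a well-founded ultrafilter $U$ on $\delta$, let $r(U)=\otp(P_\delta/U)$.
\end{definition}

Each $P_\alpha$ contains the zero function and projects onto $g(\beta)$ for every $\beta<\alpha$. Hence $g$ is strictly increasing. Also $r(U)<g(\delta)$, since $P_\delta$ maps onto $P_\delta/U$. Thus $\delta$, $g\uhr\delta$, $P_\delta$, $U$ and $r(U)$ belong to $V_\eta$ for every limit ordinal $\eta>g(\delta)$.

\begin{lemma}\label{LEM:Fix}
Let $U$ be a well-founded ultrafilter on $\delta$, and let $\eta>g(\delta)$ be a limit ordinal. If an elementary $j:V_\eta\to V_\eta$ fixes $\delta$ and $r(U)$, then $j(U)=U$ and $\Fix(j)\cap\delta\in U$.
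\end{lemma}

\begin{proof}
The recursion defines $g\uhr\delta$ from $\delta$ in $V_\eta$, so $j(P_\delta)=P_\delta$. By elementarity, $W=j(U)$ is an ultrafilter on $\delta$, and $P_\delta/W$ is a well-order of type $j(r(U))=r(U)$.

Suppose towards a contradiction that $M=\{\alpha<\delta\mid\alpha<j(\alpha)\}$ belongs to $W$. For $\alpha\in M$ and $s\in P_\alpha$, the function $j(s)$ has domain $j(\alpha)>\alpha$, so we can define
\[
H_\alpha=\{j(s)(\alpha)\mid s\in P_\alpha\}\qquad\text{and}\qquad h(\alpha)=\otp(H_\alpha).
\]
Since $P_\alpha$ maps onto $H_\alpha$, we have $h(\alpha)<g(\alpha)$. For $f\in P_\delta$ and $\alpha\in M$,
\[
j(f)(\alpha)=j(f\uhr\alpha)(\alpha)\in H_\alpha.
\]
Let $f^*(\alpha)<h(\alpha)$ be the position of $j(f)(\alpha)$ in $H_\alpha$. Setting $h$ and $f^*$ equal to $0$ outside $M$, we get $h,f^*\in P_\delta$ with $f^*<_W h$. For all $f_1,f_2\in P_\delta$,
\[
f_1<_U f_2\iff j(f_1)<_W j(f_2)\iff f_1^*<_W f_2^*,
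\]
and the same holds with $=$ in place of $<$. So $[f]_U\mapsto[f^*]_W$ embeds $P_\delta/U$ into the part of $P_\delta/W$ below $[h]_W$. This is impossible, because the two well-orders have the same type.

Therefore $\Fix(j)\cap\delta=\delta\setminus M\in W$. Any $A\subseteq\delta$ agrees with $j(A)$ on this set, and so
\[
A\in U\iff j(A)\in W\iff A\in W.
\]
Hence $U=W$, and both conclusions follow.
\end{proof}

Next, we use such an embedding to bound ${}^\delta\gamma/U$. The functions $t\in{}^\gamma\gamma$ act on this set by
\[
t\cdot[f]_U=[t\circ f]_U,
\]
and $s\cdot(t\cdot x)=(s\circ t)\cdot x$.

\begin{lemma}\label{LEM:Generators}
Let $U$ be a well-founded ultrafilter on $\delta$, and let $\eta>\gamma,\delta$ be a limit ordinal. Suppose that a nontrivial elementary $j:V_\eta\to V_\eta$ fixes $\gamma$, $\delta$ and $U$, and that $\Fix(j)\cap\delta\in U$. Then there is $C\subseteq{}^\delta\gamma/U$ with $\otp(C)\leq\cp(j)$ such that
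\[
{}^\delta\gamma/U=\{t\cdot c\mid t\in{}^\gamma\gamma,\ c\in C\}.
\]
\end{lemma}

\begin{proof}
Let $C$ consist of the elements of ${}^\delta\gamma/U$ that cannot be written as $t\cdot y$ with $y$ strictly smaller. Given $x\in{}^\delta\gamma/U$, the least $c$ such that $x=t\cdot c$ for some $t$ belongs to $C$. This gives the displayed equality.

The well-order ${}^\delta\gamma/U$ and the set $C$ are definable from $\gamma,\delta,U$, so $j$ fixes both. Let $e=j\uhr\gamma\in{}^\gamma\gamma$. For $f\in{}^\delta\gamma$ and $\alpha\in\Fix(j)\cap\delta$ we have $j(f)(\alpha)=j(f(\alpha))=e(f(\alpha))$. Hence
\[
j(x)=e\cdot x\quad\text{for every }x\in{}^\delta\gamma/U.
\]
Now let $c\in C$. Then $c\leq j(c)$, as $j$ preserves the well-order. Since $j(c)=e\cdot c$ belongs to $C$, the inequality cannot be strict. So $j$ fixes every element of $C$. Put $\kappa=\cp(j)$. If $C$ had an element in position $\kappa$, then $j$ would move it to position $j(\kappa)>\kappa$. Therefore $\otp(C)\leq\kappa$.
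\end{proof}

The theorem now follows.

\begin{proof}[Proof of Theorem \ref{THM:Main}]
We may take $X$ to be an ordinal $\delta$. Apply Lemma \ref{LEM:Parameters} to $p=\{\gamma,\delta,r(U),g(\delta)\}$. By Lemma \ref{LEM:Fix}, the resulting embedding $j$ satisfies the hypotheses of Lemma \ref{LEM:Generators}. Enumerate the set $C$ given by that lemma as $\la c_i\mid i<\mu\ra$, where $0<\mu\leq\cp(j)<\lambda\leq\gamma$. Then $(i,t)\mapsto t\cdot c_i$ maps $\mu\times{}^\gamma\gamma$ onto ${}^\delta\gamma/U$, which is isomorphic to $j_U(\gamma)$.

Finally, $1+\gamma=\gamma$, so $t\mapsto\big(t(0),\la t(1+\beta)\mid\beta<\gamma\ra\big)$ maps ${}^\gamma\gamma$ onto $\gamma\times{}^\gamma\gamma$, and this set maps onto $\mu\times{}^\gamma\gamma$.
\end{proof}

\begin{remark}
The assumption $\gamma\geq\lambda$ serves only to absorb the factor $\mu$. For any nonzero ordinal $\gamma$, the proof gives some $\mu<\lambda$ and a surjection from $\mu\times{}^\gamma\gamma$ onto $j_U(\gamma)$.
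\end{remark}

\section{Further Discussion}\label{SEC:Discussion}

Lemmas \ref{LEM:Parameters} and \ref{LEM:Fix} reprove the theorem of Goldberg quoted as \cite[Theorem 17]{AB}. To get an embedding of a prescribed large $V_{\eta'}$ fixing prescribed ordinals, add $\eta'$ and those ordinals to $p$, and restrict $j$ to $V_{\eta'}$.

The reason that $r(U)$ can stand in for the Ketonen rank is that it increases along the Ketonen order, provided the ultrafilters witnessing a comparison are well-founded. The proof is the same as that of Lemma \ref{LEM:Fix}, and uses neither large cardinals nor any form of choice.

\begin{proposition}
Let $U$ and $W$ be well-founded ultrafilters on $\delta$. Suppose that $M\in W$ and that $\la D_\alpha\mid\alpha\in M\ra$ is a sequence in which each $D_\alpha$ is a well-founded ultrafilter on $\alpha$. If
\[
U=\big\{A\subseteq\delta\ \big|\ \{\alpha\in M\mid A\cap\alpha\in D_\alpha\}\in W\big\},
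\]
then $r(U)<r(W)$.
\end{proposition}

\begin{proof}
For $\alpha\in M$ let $h(\alpha)=r(D_\alpha)<g(\alpha)$. For $f\in P_\delta$, let $f^*(\alpha)<h(\alpha)$ be the position of $[f\uhr\alpha]_{D_\alpha}$ in $P_\alpha/D_\alpha$. Set both functions equal to $0$ outside $M$. By the hypothesis on $U$, $f_1<_U f_2$ if and only if $f_1^*<_W f_2^*$, and likewise for equality. So $[f]_U\mapsto[f^*]_W$ embeds $P_\delta/U$ into the part of $P_\delta/W$ below $[h]_W$.
\end{proof}

\end{document}
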